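# Large Deviations for the Equilibrium of the Fleming-Viot Process with General Mutation and Selection

Claude

*Autonomous unpublished manuscript*

**Abstract**

The equilibrium measure of the neutral Fleming-Viot process is shown to satisfy a large deviation principle, as the sampling rate tends to 0, for every Feller mutation process for which it satisfies a law of large numbers. Reversibility is not assumed. Two exact variational formulas are given for the rate function, and on convex sets the upper bound holds at every sampling rate. For mutation at rate $\theta/2$ with kernel $K$, the rate function is within $8\theta$ of $\theta H(\mu K|\mu)$. For Brownian mutation on a torus it is comparable to the Fisher information. Selection is included when the infinite population dynamics converges to finitely many rest points of full support.

## 1 Introduction

The Fleming-Viot process is the basic diffusion model for a large population subject to mutation, selection and random sampling. Its equilibrium measure is the law of the genetic composition after a long period of evolution.

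Types are points of a compact metric space $E$. A population is an element of $M_1(E)$, the probability measures on $E$ under the weak topology. Mutation is governed by a conservative Feller semigroup $P_t$ on $C(E)$ with generator $A$, and selection by a symmetric function $V\in C(E\times E)$. Put

$$Q(\mu;f,g)=\langle\mu,fg\rangle-\langle\mu,f\rangle\langle\mu,g\rangle,\qquad Q(\mu;f)=Q(\mu;f,f),\qquad V\mu(x)=\int V(x,y)\mu(dy).$$

The process with sampling rate $\gamma$ has a generator that acts on $F(\mu)=\varphi(\langle\mu,f\rangle)$, with $f\in D(A)$ and $\varphi\in C^2(\mathbb R)$, by

$$\mathcal L_VF(\mu)=\varphi'(\langle\mu,f\rangle)\big[\langle\mu,Af\rangle+Q(\mu;f,V\mu)\big]+\frac\gamma2\varphi''(\langle\mu,f\rangle)\,Q(\mu;f).\tag{1.1}$$

We call it neutral if $V=0$.

Mutation is parent independent if $Af=\frac\theta2(\langle\nu_0,f\rangle-f)$. The neutral equilibrium is then a Dirichlet process. Dawson and Feng [6], [7] proved a large deviation principle (LDP) for it as $\gamma\to0$; see also [16], [19]. When $\nu_0$ has full support, the rate function in the weak topology is $\theta H(\nu_0|\mu)$, where $H(\nu|\mu)=\int\log(d\nu/d\mu)\,d\nu$ if $\nu\ll\mu$ and $H(\nu|\mu)=\infty$ otherwise. They pointed out that the arguments of $H$ come in the opposite order to Sanov's theorem, and they treated selection through an explicit Gibbs density. The quasi-potential was studied by Feng and Xiong [13].

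These results start from a formula for the equilibrium. Parent independent mutation is essentially the only reversible case [18], and for general mutation no such formula is known, even with finitely many types. There are expansions for weak mutation [3], [4] and asymptotics for large samples [12]. We know of no earlier LDP for the equilibrium in the non-reversible case.

Our first principal result, Theorem 2.6, is that the neutral equilibrium $\Pi_\gamma$ satisfies an LDP whenever it satisfies a law of large numbers. The rate function $I$ is the Legendre transform of

$$\Lambda(f)=\inf_{T>0}\ \min_{c(\cdot)}\ \sup_{x\in E}u_T(x),\qquad \partial_tu=Au+\tfrac12\big(u-c(t)\big)^2,\quad u_0=f.\tag{1.2}$$

The minimum is over one real function of time. Using a fixed $T$ makes an error of at most $\pi^2/2T$, whatever the mutation.

The second group of results describes $I$. Theorem 3.2 expresses it through conditional variances along one ancestral line. For $A=\frac\theta2(K-1)$, with $K$ a Feller Markov kernel, Theorem 3.3 gives

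$$\theta H(\mu K|\mu)-8\theta\le I(\mu)\le\theta H(\mu K|\mu)+8\theta .$$

So the reversed entropy of [6] is an instance of a general law: the cost of a population is governed by the entropy of its mutants relative to the population itself. For Brownian mutation the Fisher information takes its place (Theorem 3.4). The third result, Theorem 4.2, is the LDP with selection, where several adaptive peaks are allowed.

The usual passage from paths to equilibria [15], [21] requires nearby states to be joined at small cost. That fails here, since $I$ can be infinite on a dense set. We use instead the fact that a population can be replaced by any other in time $T$ at extra cost $\pi^2/2T$. The replacement follows a quarter circle in the spherical geometry studied by Schied [23]. The function $c$ in (1.2) is a Lagrange multiplier for the total mass, which is suggested by the description of the process as a conditioned superprocess [9]. The equation with $c=0$, and the difficulty caused by its blow-up, are familiar from path level results for super-Brownian motion [14], [22], [24]. Path level results for the Fleming-Viot process are in [6], [7], [11], [13]. None of these is used in our proofs.

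Section 2 treats the neutral equilibrium, Section 3 its rate function, and Section 4 selection.

## 2 LDP for the Neutral Equilibrium

All LDPs concern $\gamma\log$ of probabilities as $\gamma\to0$. Rate functions on $M_1(E)$ are good, by compactness. The *envelope* of a function is its largest lower semicontinuous minorant. Write $\mathcal C_T=C([0,T],M_1(E))$ and $\|\cdot\|$ for the supremum norm.

We use the following standard facts (see [5], [10]). The martingale problem for (1.1) is well posed. Its solutions $\mathbb P^{\gamma,V}_\nu$ form a Feller process, so equilibria exist. The martingale parts of $\langle\mu_t,f\rangle$ extend to a martingale measure $M$, and $\iint k\,dM$ has quadratic variation $\gamma\int Q(\mu_t;k_t)dt$. For bounded predictable $k$, weighting by the stochastic exponential of $\gamma^{-1}\iint k\,dM$ adds $Q(\mu_t;f,k_t)$ to the drift of $\langle\mu_t,f\rangle$. If $V=0$, then for bounded Borel $f$,

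$$\langle\mu_t,f\rangle=\langle\mu_0,P_tf\rangle+\int_0^t\!\!\int_E P_{t-s}f(x)\,M(ds,dx).\tag{2.1}$$

Finally, the laws are exponentially tight on $\mathcal C_T$, uniformly in $\nu$. This follows as in [6, Lemma 3.1], since for $f\in D(A)$ the drift of $\langle\mu_t,f\rangle$ is bounded and its quadratic variation grows at rate at most $\gamma\|f\|^2$.

Throughout the paper $\nu_0$ is a $P_t$-invariant probability with support $E$. In the neutral case the support condition is no restriction, since $E$ can be replaced by the support of $\nu_0$. Let $\Pi_\gamma$ be a neutral equilibrium with mean $\nu_0$. One is obtained from time averages of the process started at $\nu_0$. In Sections 2 and 3 we assume

**(H1)** $P_tf\to\langle\nu_0,f\rangle$ in $L^2(\nu_0)$ as $t\to\infty$, for every $f\in C(E)$.

This is equivalent to the law of large numbers $\Pi_\gamma\to\delta_{\nu_0}$. Indeed, let $\varphi(t)=\int\langle\mu,P_tf\rangle^2\,\Pi_\gamma(d\mu)$. Stationarity and (2.1) give $\varphi'=\gamma\varphi-\gamma\langle\nu_0,(P_tf)^2\rangle$. Since $\varphi$ is bounded,

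$$\varphi(0)=\int_0^\infty\gamma e^{-\gamma t}\langle\nu_0,(P_tf)^2\rangle\,dt\ \longrightarrow\ \lim_{t\to\infty}\langle\nu_0,(P_tf)^2\rangle\qquad(\gamma\to0).$$

### 2.1 Controlled Paths and the Lower Bound

In this subsection $V$ is arbitrary. Let $X$ be the mutation process. A *control* is a bounded Borel function $h$ on $[0,T]\times E$. Its *flow* from a finite measure $\nu$ is given by

$$\langle m_t,f\rangle=\mathbf E_\nu\Big[f(X_t)\exp\int_0^th_s(X_s)ds\Big].\tag{2.2}$$

It solves $\frac d{dt}\langle m_t,f\rangle=\langle m_t,Af+h_tf\rangle$ for $f\in D(A)$, or equivalently

$$\langle m_t,f\rangle=\langle\nu,P_tf\rangle+\int_0^t\langle m_s,h_sP_{t-s}f\rangle\,ds.\tag{2.3}$$

It is the only bounded solution, by Gronwall's inequality in total variation.

**Definition 2.1** *For $\nu\in M_1(E)$, the controlled path of $(\nu,h)$ is $\eta_t=m_t/m_t(E)$. Its cost is*

$$S_V(\eta)=\frac12\int_0^TQ(\eta_t;h_t-V\eta_t)\,dt .$$

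*The control is regarded as part of the path, and we write $S=S_0$.*

Adding a function of time to $h$ changes neither the path nor its cost. So we may *center* the control, which makes $\langle\eta_t,h_t\rangle=0$ and $\eta=m$. Controlled paths can be restricted and concatenated. For $f\in D(A)$, the Cauchy-Schwarz inequality gives

$$\Big|\langle\eta_t-\eta_s,f\rangle-\int_s^t\big[\langle\eta_r,Af\rangle+Q(\eta_r;f,V\eta_r)\big]dr\Big|\le\|f\|\sqrt{2(t-s)S_V(\eta)}.\tag{2.4}$$

Hence paths of bounded cost form a relatively compact subset of $\mathcal C_T$.

Flows can be added. Let $m=m^1+m^2$, and let $p$ be the density of $dt\,m^1_t$ with respect to $dt\,m_t$. Then $m$ is the flow of $h=ph^1+(1-p)h^2$, and for bounded Borel $k$,

$$\int_0^T\langle m_t,(h_t-k_t)^2\rangle dt\le\sum_{i=1}^2\int_0^T\langle m^i_t,(h^i_t-k_t)^2\rangle dt.\tag{2.5}$$

**Lemma 2.1** *The path and cost of $(\nu^n,h^n)$ converge to those of $(\nu,h)$ in each of two cases:*

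*(a) $\nu^n\to\nu$ in total variation, and $h^n\to h$ boundedly and $dt\,\nu P_t(dx)$-a.e.;*

*(b) $\nu^n\to\nu$ weakly, and $h^n=h$ is continuous.*

*In particular every control can be approximated by continuous ones. Moreover:*

*(c) if $\eta,\eta'$ have the same control and $e^{-\varepsilon}\eta_0\le\eta'_0\le e^\varepsilon\eta_0$, then $e^{-2\varepsilon}\eta_t\le\eta_t'\le e^{2\varepsilon}\eta_t$ and*

$$\sqrt{S_V(\eta')}\le e^\varepsilon\sqrt{S_V(\eta)}+(e^{2\varepsilon}-1)\|V\|\sqrt T .$$

**Proof:** In case (a), (2.2) gives convergence in total variation, uniformly in $t$. The costs converge because $\eta_t\le e^{2T\|h\|}\nu P_t$. In case (b), iterating (2.3) gives $\langle m_t,f\rangle=\langle\nu,U_tf\rangle$ with $t\mapsto U_tf$ continuous into $C(E)$, and both convergences follow. Part (c) follows from (2.2) and $Q(\mu;k)=\min_{a\in\mathbb R}\langle\mu,(k-a)^2\rangle$. $\square$

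Put $\sigma(\mu)=V\mu-\langle\mu,V\mu\rangle$. A *rest point* is a measure $\kappa\in M_1(E)$ with $\langle\kappa,Af+\sigma(\kappa)f\rangle=0$ for all $f\in D(A)$. The constant path at $\kappa$ has control $\sigma(\kappa)$ and cost 0. The *quasi-potential* $R_\kappa$ is the envelope of

$$\mu\mapsto\inf\{S_V(\eta):\ T>0,\ \eta_0=\kappa,\ \eta_T=\mu\}.$$

The next lemma is the replacement principle. It allows any starting point $\eta_0$.

**Lemma 2.2** *Let $\kappa$ be a rest point with support $E$, let $\eta$ be a controlled path on $[0,T]$, and let $0<L\le T$. Then*

$$\sqrt{R_\kappa(\eta_T)}\le\sqrt{S_V(\eta)+\frac{\pi^2}{2L}}+\beta\sqrt{2L},\qquad \beta=\sup_{t\le L,\ 0\le a\le1}\big\|\sigma(a\eta_t+(1-a)\kappa)-\sigma(\kappa)\big\|.$$

**Proof:** The probabilities $\rho\kappa$ with bounded $\rho$ are dense in $M_1(E)$. By Lemma 2.1(a), (b) and the lower semicontinuity of $R_\kappa$, we may assume $\eta_0=\rho\kappa$. Center the control $h$. Let $\phi$ increase linearly from $\varepsilon$ to $\pi/2-\varepsilon$ on $[0,L]$, and put

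$$\zeta_t=\cos^2\phi_t\;\kappa+\sin^2\phi_t\;\eta_t .$$

The two summands are flows with the bounded controls

$$h^1=\sigma(\kappa)-2\dot\phi\tan\phi,\qquad h^2=h+2\dot\phi\cot\phi .$$

Since $h_t-\sigma(\eta_t)$ has $\eta_t$-mean zero,

$$\cos^2\phi\,\langle\kappa,(h^1-\sigma(\kappa))^2\rangle+\sin^2\phi\,\langle\eta,(h^2-\sigma(\eta))^2\rangle=4\dot\phi^2+\sin^2\phi\;Q(\eta;h-V\eta).$$

Both $\sigma(\kappa)$ and $\sigma(\eta_t)$ are within $2\beta$ of $\sigma(\zeta_t)$. Apply (2.5) with $k=\sigma(\zeta)$, and then Minkowski's inequality. The cost of $\zeta$ on $[0,L]$ is at most

$$\big(\sqrt{S'+\pi^2/2L}+\beta\sqrt{2L}\big)^2,$$

where $S'$ is the cost of $\eta$ on $[0,L]$.

Continue $\zeta$ on $[L,T]$ with the control $h$, and let $\varepsilon\to0$. Then $\zeta_L\to\eta_L$ in total variation. By Lemma 2.1(a), $\zeta_T\to\eta_T$ and the costs on $[L,T]$ converge. Also $d\zeta_0/d\kappa\to1$ uniformly. Lemma 2.1(c), whose bounds do not depend on the control, lets us replace $\zeta_0$ by $\kappa$ with vanishing error. $\square$

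**Lemma 2.3** *Let $\eta$ be a controlled path, $U\subset\mathcal C_T$ an open set containing it, and $\varepsilon>0$. There is a neighborhood $G$ of $\eta_0$ such that*

$$\liminf_{\gamma\to0}\gamma\log\inf_{\nu\in G}\mathbb P^{\gamma,V}_\nu(U)\ge-S_V(\eta)-\varepsilon .$$

**Proof:** We may assume $h$ continuous. It suffices to prove the bound $-S_V(\eta)$ along every sequence with $\gamma\to0$ and $\nu\to\eta_0$. Let $Z$ be the stochastic exponential of $\gamma^{-1}\iint(h_t-V\mu_t)\,dM$ at time $T$, and let $\tilde{\mathbb P}=Z\,\mathbb P^{\gamma,V}_\nu$.

Under $\tilde{\mathbb P}$ the drift of $\langle\mu_t,f\rangle$ is $\langle\mu_t,Af\rangle+Q(\mu_t;f,h_t)$, and its quadratic variation is $O(\gamma)$. So these laws are tight. Every limit is carried by paths $\mu$ that are flows from $\eta_0$ with control $h_t-\langle\mu_t,h_t\rangle$, and the only such path is $\eta$. Thus $\mu\to\eta$ in $\tilde{\mathbb P}$-probability.

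Next, $\gamma\log Z$ equals $\frac12\int_0^TQ(\mu_t;h_t-V\mu_t)dt$ plus a $\tilde{\mathbb P}$-martingale with variance $O(\gamma)$. So it converges in probability to $S_V(\eta)$. Now use $\mathbb P^{\gamma,V}_\nu(U)=\tilde{\mathbb E}[Z^{-1}1_U]$. $\square$

### 2.2 Duality and the Upper Bound

From here until Section 4, $V=0$. Fix $T>0$, $f\in C(E)$ and $g\in C([0,T]\times E)$. Put

$$\Phi(m)=\langle m_T,f\rangle+\int_0^T\langle m_t,g_{T-t}\rangle dt,\qquad\Lambda_T(f,g)=\sup_\eta\{\Phi(\eta)-S(\eta)\},$$

where $\eta$ runs over all controlled paths on $[0,T]$, with free starting point. For $c\in L^\infty[0,T]$ consider

$$u_t=P_tf+\int_0^tP_{t-s}\big[\tfrac12(u_s-c_s)^2+g_s\big]ds.\tag{2.6}$$

Solutions can blow up, so we define $u$ by truncation. Let $q_N(v)=\max_{|a|\le N}(av-a^2/2)$. This function is Lipschitz. Hence (2.6) with $q_N(u-c)$ in place of $\frac12(u-c)^2$ has a unique continuous solution $u^N$.

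Suppose $k$ is bounded and Borel, and $v_t=P_tf+\int_0^tP_{t-s}(k_s+g_s)ds$. By (2.3) and Fubini's theorem, every flow satisfies

$$\Phi(m)=\langle m_0,v_T\rangle+\int_0^T\langle m_t,h_tv_{T-t}-k_{T-t}\rangle\,dt.\tag{2.7}$$

Taking $v=u^N$, we find that for flows from $\nu$,

$$\langle\nu,u_T^N\rangle=\max_{|h|\le N}\Big\{\Phi(m)-\int_0^T\langle m_t,\tfrac12h_t^2+c_{T-t}h_t\rangle\,dt\Big\}.\tag{2.8}$$

The maximum is attained by truncating $u^N_{T-t}-c_{T-t}$ to $[-N,N]$.

Formula (2.8) holds at every horizon, so $u^N$ increases with $N$. Let $u=u^c$ be its limit, which is bounded below and may take the value $+\infty$. It satisfies (2.6): use monotone convergence for $q_N((u^N-c)^+)$ and bounded convergence for $q_N((u^N-c)^-)$. If (2.6) has a bounded solution, that solution equals $u^N$ for large $N$. This $u^c$ is the solution meant in (1.2).

**Lemma 2.4** $\displaystyle\Lambda_T(f,g)=\min_{c\in L^\infty[0,T]}\ \sup_{x\in E}u^c_T(x)$.

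**Proof:** For $r\in L^\infty[0,T]$ let

$$p(r)=\sup\Big\{\Phi(m)-\frac12\int_0^T\langle m_t,h_t^2\rangle dt:\ m_0\in M_1(E),\ \langle m_t,h_t\rangle=r_t\text{ a.e.}\Big\},$$

with $\sup\emptyset=-\infty$. The constraint says that $m_t(E)=a_t:=1+\int_0^tr_s\,ds$. So $p<\infty$ and $p(0)=\Lambda_T(f,g)$. By (2.5), $p$ is concave. By (2.8),

$$\sup_xu_T^c(x)=\sup_r\Big\{p(r)-\int_0^Tc_{T-t}r_t\,dt\Big\}\ge p(0).\tag{2.9}$$

Let $B=\|f\|+T\|g\|$, so that $|p(0)|\le B$. In computing $p(0)$ we need only use paths with $S(\eta)\le2B+1$. Take such a path with centered control $h$, and suppose $\|r\|_1\le1/2$. Then $a_t\eta_t$ is the flow of $h+r/a$, and it is admissible for $p(r)$. Its value is at least

$$\Phi(\eta)-S(\eta)-(B+S(\eta))\|r\|_1-\|r\|_2^2 .$$

Hence $p(r)\ge p(0)-(3B+1)\|r\|_1-\|r\|_2^2$.

It follows that the directional derivative $p'(r)$ of $p$ at 0 is finite, concave and positively homogeneous, with $p'(r)\ge-(3B+1)\|r\|_1$. By the Hahn-Banach theorem there is a linear functional $\ell\ge p'$. Applying the last bound to $\pm r$ gives $|\ell(r)|\le(3B+1)\|r\|_1$. So $\ell(r)=\int_0^Tc_{T-t}r_t\,dt$ for a bounded $c$. Since $p(r)-p(0)\le p'(r)\le\ell(r)$, this $c$ gives equality in (2.9). $\square$

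**Lemma 2.5** *For all $\gamma>0$ and $\nu\in M_1(E)$, we have $\gamma\log\mathbb E^{\gamma,0}_\nu\,e^{\Phi(\mu)/\gamma}\le\Lambda_T(f,g)$.*

**Proof:** Take $c$ optimal in Lemma 2.4, and put $u=u^c$ and $k=\frac12(u-c)^2$. The function $u$ may be unbounded before time $T$. However, $u_T$ is bounded, so (2.6) gives

$$\mathbb E^{\gamma,0}_\nu\int_0^T\langle\mu_t,k_{T-t}\rangle dt=\int_0^T\langle\nu,P_tk_{T-t}\rangle dt<\infty .$$

Therefore $N_t=\int_0^t\int_E u_{T-s}\,dM$ is a square integrable martingale.

Let $v^n_t=P_tf+\int_0^tP_{t-s}(k_s\wedge n+g_s)ds$. By (2.1) and the stochastic Fubini theorem, as in (2.7),

$$\Phi(\mu)=\langle\nu,v^n_T\rangle+\int_0^T\!\!\int_Ev^n_{T-t}\,dM-\int_0^T\langle\mu_t,k_{T-t}\wedge n\rangle dt .$$

Since $v^n\uparrow u$, dominated convergence gives $v^n_{T-t}\to u_{T-t}$ in $L^2(dt\,\nu P_t)$. So we can let $n\to\infty$. Using $\langle\mu,k_t\rangle\ge\frac12Q(\mu;u_t)$, we obtain

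$$\Phi(\mu)\le\Lambda_T(f,g)+N_T-\frac1{2\gamma}\langle N\rangle_T .$$

The stochastic exponential of $N/\gamma$ has mean at most 1, which proves the lemma. $\square$

### 2.3 The Main Theorem

Let $\Lambda_T(f)=\Lambda_T(f,0)$. It decreases in $T$, since a path can be restricted to its final part. By Lemma 2.4, its limit is the function $\Lambda$ of (1.2). Define

$$I_T(\mu)=\sup_{f\in C(E)}\{\langle\mu,f\rangle-\Lambda_T(f)\},\qquad I(\mu)=\sup_{f\in C(E)}\{\langle\mu,f\rangle-\Lambda(f)\}=\sup_TI_T(\mu).$$

**Theorem 2.6** *Assume (H1).*

*(i) The family $\{\Pi_\gamma\}$ satisfies an LDP on $M_1(E)$ with the convex good rate function $I$, and $I=R_{\nu_0}$.*

*(ii) For every $T>0$,*

$$I_T\le I\le I_T+\frac{\pi^2}{2T}.\tag{2.10}$$

*(iii) For every $\gamma>0$, $f\in C(E)$ and closed convex $C\subset M_1(E)$,*

$$\gamma\log\int e^{\langle\mu,f\rangle/\gamma}\,\Pi_\gamma(d\mu)\le\Lambda(f),\qquad\Pi_\gamma(C)\le\exp\Big(-\frac1\gamma\inf_CI\Big).$$

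*The left side of the first inequality converges to $\Lambda(f)$ as $\gamma\to0$.*

**Proof:** The function $\mu\mapsto\inf\{S(\eta):\eta_T=\mu\}$ is convex by (2.5), and its Legendre transform is $\Lambda_T$. By the Fenchel-Moreau theorem its envelope is $I_T$.

A path from $\nu_0$ can be given duration $T$ without raising its cost, either by waiting at $\nu_0$ or by discarding an initial part. So $I_T\le R_{\nu_0}$. Lemma 2.2, with $L=T$ and $\beta=0$, gives $R_{\nu_0}\le I_T+\pi^2/2T$. This proves (ii) and $I=R_{\nu_0}$, without using (H1).

The first inequality of (iii) follows from Lemma 2.5 and stationarity. By [8, Theorem 4.5.3] it implies the upper bound with rate $I$ on compact sets, that is, on all closed sets. For closed convex $C$, Chebyshev's inequality and the minimax theorem give

$$\gamma\log\Pi_\gamma(C)\le\inf_f\max_{\mu\in C}\{\Lambda(f)-\langle\mu,f\rangle\}=-\inf_CI .$$

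Now let $O$ be open, and let $\eta$ be a controlled path from $\nu_0$ that ends in $O$. Take $G$ from Lemma 2.3 with $U=\{\mu_T\in O\}$. Stationarity gives

$$\Pi_\gamma(O)\ge\Pi_\gamma(G)\inf_{\nu\in G}\mathbb P^{\gamma,0}_\nu(U),$$

and $\Pi_\gamma(G)\to1$ by (H1). This is the lower bound with rate $R_{\nu_0}=I$. The last assertion follows from Varadhan's lemma, since by (2.10) the Legendre transform of $I$ lies between $\Lambda_T-\pi^2/2T$ and $\Lambda_T$. $\square$

**Remark:** By (2.3), $|\langle\eta_T-\eta_0P_T,f\rangle|\le\|f\|\sqrt{2TS(\eta)}$. Hence $I(\mu)=0$ if and only if, for every $T$, $\mu=\nu P_T$ for some $\nu\in M_1(E)$. There can be many zeros. For Ornstein-Uhlenbeck mutation on $\mathbb R\cup\{\infty\}$, every translate of the Gaussian measure $\nu_0$ has rate 0.

## 3 The Rate Function

### 3.1 A Formula Along One Ancestral Line

Let $(X_t)_{t\le0}$ be the stationary mutation process with marginal $\nu_0$, so that $X_{-t}$ is the type of an individual's ancestor $t$ time units ago. Put $\mathcal G_t=\sigma(X_s:s\le-t)$. For $\xi\in L^2(\mathcal G_0)$ define

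$$r_\xi(t)=\mathbf E\,\mathrm{Var}(\xi\,|\,\mathcal G_t),\qquad\langle\mu^\xi,f\rangle=\mathbf E[\xi^2f(X_0)].$$

A *clock* is a function $\tau(t)=\int_0^t\exp(\int_0^sb)\,ds$, where $b=\tau''/\tau'$ is bounded and vanishes for large $t$. For $\|\xi\|_2=1$ let

$$J(\xi)=\sup_\tau\Big\{2\int_0^\infty r_\xi(t)\frac{\tau'(t)}{\tau(t)^2}\,dt-\frac12\int_0^\infty\Big(\frac{\tau''(t)}{\tau'(t)}\Big)^2dt\Big\}.\tag{3.1}$$

The following lemma solves a tracking problem of a type known in stochastic control; see [1].

**Lemma 3.1** *Let $Z:[0,\infty)\to L^2$ be locally absolutely continuous, with $Z_0=\xi$ and $Z_t$ measurable with respect to $\mathcal G_t$. Then*

$$\int_0^\infty\frac{\|\dot Z_t\|_2^2}{\tau'(t)}dt\ge\int_0^\infty r_\xi(t)\frac{\tau'(t)}{\tau(t)^2}dt .$$

*If the right side is finite, equality holds for some such $Z$ with $\|Z_t\|_\infty\le\|\xi\|_\infty$.*

**Proof:** After a time change, $\tau(t)=t$. The projections $\mathbf E[\,\cdot\,|\mathcal G_t]$ decrease in $t$. By the spectral theorem we may identify $L^2$ with a space $L^2(\Sigma,n)$ on which, for all but countably many $t$, they act as multiplication by $1_{\{s>t\}}$, for some function $s:\Sigma\to[0,\infty]$. The right side is then $\int\xi^2s^{-1}dn$.

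At almost every point of $\Sigma$, the function $t\mapsto Z_t$ starts at $\xi$ and vanishes for $t\ge s$. So $\int\dot Z_t^2dt\ge\xi^2/s$. Equality holds for $Z_t=(1-t/s)^+\xi$. In the original space this is $t\int_t^\infty\mathbf E[\xi|\mathcal G_a]\,a^{-2}da$, an average of conditional expectations of $\xi$. $\square$

**Theorem 3.2** *The rate function $I$ is the envelope of $\mu\mapsto\inf\{J(\xi):\mu^\xi=\mu\}$. Moreover,*

$$2\int_0^\infty\frac{r_\xi(t)}{t^2}dt\le J(\xi)\le\frac{\pi^2}2\int_0^\infty\frac{r_\xi(t)}{t^2}dt.\tag{3.2}$$

**Proof:** Let $\eta$ be a path from $\nu_0$ on $[0,T]$, with centered control $h$. Put

$$Y_t=\exp\Big(\frac12\int_{t\wedge T}^Th_{T-s}(X_{-s})\,ds\Big),\qquad\xi=Y_0 .$$

By (2.2), $\|Y_t\|_2=1$, $\mu^\xi=\eta_T$ and $2\int\|\dot Y_t\|_2^2dt=S(\eta)$. Let $Z=\sqrt{\tau'}\,Y$. Since $\dot Y$ is orthogonal to $Y$, we have $\|\dot Z\|_2^2/\tau'=\|\dot Y\|_2^2+b^2/4$. Lemma 3.1 now gives $J(\xi)\le S(\eta)$. So the envelope is at most $R_{\nu_0}=I$.

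For the converse it is enough to show that, for all $f$, $T$ and unit vectors $\xi$ with $J(\xi)<\infty$,

$$\langle\mu^\xi,f\rangle\le\Lambda_T(f)+J(\xi).\tag{3.3}$$

Take $c$ optimal in Lemma 2.4 with $g=0$, and let $u=u^c$. Solve $\dot y=\frac12(y-c)^2$ backward from $y_T=\Lambda_T(f)$. This solution exists on all of $[0,T]$. Indeed, let $\underline y$ be the solution of (2.6) with the constant initial value $\min f$. It is a nondecreasing function of time alone, and $\underline y_T\le\sup u_T=y_T$ by (2.8). So $\underline y_t\le y_t\le y_T$.

Let $\tau$ be the clock with $b=(y-c)1_{[0,T]}$, and put $w=(u-y)/\tau'$. Note that

$$\tfrac12(u-c)^2-\tfrac12(y-c)^2=\tfrac12(u-y)^2+b(u-y).$$

Integrating (2.6) against $\nu_0$ shows that $u,w\in L^2(dt\,d\nu_0)$. Variation of constants in $L^1(\nu_0)$ then gives

$$w_t=P_tw_0+\int_0^tP_{t-s}\big(\tfrac12\tau'(s)w_s^2\big)ds,\qquad w_0=f-y_0,\qquad w_T\le0 .$$

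Let $W_t=w_0(X_0)+\frac12\int_0^t\tau'(s)w_s(X_{-s})^2ds$. By the Markov property, $\mathbf E[W_t|\mathcal G_t]=w_t(X_{-t})$.

Let $\xi^n$ be $\xi$ truncated to $[-n,n]$. Truncation is a contraction, so $r_{\xi^n}\le r_\xi$. Let $Z$ be the bounded minimizer of Lemma 3.1 for $\xi^n$. Differentiate $W_tZ_t^2$, integrate over $[0,T]$, and take expectations. All terms are integrable, because $W$ is bounded below, $w$ and $\dot Z$ are square integrable, and $Z_t\dot Z_t$ is $\mathcal G_t$-measurable. We get

$$\begin{aligned}\mathbf E[w_0(X_0)(\xi^n)^2]&=\mathbf E[w_T(X_{-T})Z_T^2]-\int_0^T\mathbf E\Big[2w_t(X_{-t})Z_t\dot Z_t+\tfrac12\tau'(t)w_t(X_{-t})^2Z_t^2\Big]dt\\&\le2\int_0^T\frac{\|\dot Z_t\|_2^2}{\tau'(t)}dt\ \le\ 2\int_0^\infty r_\xi(t)\frac{\tau'(t)}{\tau(t)^2}dt .\end{aligned}$$

Let $n\to\infty$ and use $y_0=\Lambda_T(f)-\frac12\int b^2$. This proves (3.3).

The lower bound in (3.2) comes from $\tau(t)=t$. For the upper bound, fix $s>0$ and let $z_t=\sqrt{\tau'(t)}\cos(\pi t/2s)$. Then $z_0=1$, $z_s=0$ and $\dot z^2/\tau'\le b^2/4+\pi^2/4s^2$. By the Cauchy-Schwarz inequality,

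$$\frac2{\tau(s)}\le2\int_0^s\frac{\dot z_t^2}{\tau'(t)}dt\le\frac{\pi^2}{2s}+\frac12\int_0^\infty b_t^2\,dt .$$

Integrate this against the probability $\xi^2dn$, in the spectral representation of $(\mathcal G_t)$ used in Lemma 3.1. $\square$

### 3.2 Jump Mutation and the Reversed Relative Entropy

**Theorem 3.3** *Let $A=\frac\theta2(K-1)$, where $K$ is a Markov kernel that maps $C(E)$ into itself. Then for all $\mu\in M_1(E)$,*

$$\theta H(\mu K|\mu)-8\theta\le I(\mu)\le\theta H(\mu K|\mu)+8\theta .$$

**Proof:** Multiplying $A$ and $\gamma$ by the same constant leaves the equilibrium unchanged. So we may take $\theta=2$. Write $H=H(\mu K|\mu)$.

*Upper bound.* Assume $H<\infty$, and let $\rho=d(\mu K)/d\mu$. The probability $\omega=\sum_{n\ge2}2^{1-n}\mu K^n$ satisfies $\mu K^2+\omega K=2\omega$. For $0\le t\le1-\varepsilon$ put $s=1-t$ and

$$m_t=\mu+s\,\mu K+s^2\omega .$$

Then

$$0\le m_tK-\dot m_t=2\mu K+2s\omega+s\mu K^2+s^2\omega K\le2\mu K+4s\omega .$$

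Let $k_t\in[0,4/s]$ be the density of this measure with respect to $m_t$. Then $m$ is the flow of $1-k$. Since $m_t(E)\ge1$, the normalized path $\eta$ satisfies

$$Q(\eta_t;k_t)\le\langle m_t,k_t^2\rangle\le4\int\frac{\rho^2}{1+s\rho}\,d\mu+16 .$$

The second step uses $(a_1+a_2)^2/(b_1+b_2)\le a_1^2/b_1+a_2^2/b_2$. Integrating in $s$ gives

$$S(\eta)\le2\int\rho\log(1+\rho)\,d\mu+8\le2H+10 .$$

Apply (2.10) with $T=1-\varepsilon$ and let $\varepsilon\to0$. Since $\eta_{1-\varepsilon}\to\mu$, we get $I(\mu)\le2H+15$.

*Lower bound.* Let $\psi\in C(E)$ and $y_0=1+e^\psi$. At each point of $E$, let $y_t$ solve $\dot y=-y(y-1)$. Then $1-1/y_t=e^{-t}(1-1/y_0)$, so

$$0\le\log y_t\le\ell_t:=-\log(1-e^{-t}).$$

Put $v_t=2(K\log y_t-y_t+1)$. A direct computation gives

$$Av-\dot v=2(K^2-K)\log y-2(y-1)^2,\qquad\tfrac12v^2\le2\ell^2+2(y-1)^2 .$$

Thus $v$ solves (2.6) with $c=0$ and a continuous $g\ge-2\ell-2\ell^2$. By Lemma 2.4,

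$$\Lambda_T(v_0)\le\sup v_T+\int_0^\infty(2\ell_t+2\ell_t^2)dt\le2\ell_T+\frac{\pi^2}3+4\sum_{n\ge1}n^{-3}.$$

Letting $T\to\infty$ gives $\Lambda(v_0)\le9$. Therefore

$$I(\mu)\ge\langle\mu,v_0\rangle-9\ge2\big(\langle\mu K,\psi\rangle-\langle\mu,e^\psi\rangle\big)-9 .$$

The supremum of the bracket over $\psi$ is $H-1$. So $I(\mu)\ge2H-11$. $\square$

**Remark:** The constant does not depend on $E$, on $K$, or on the speed of mixing. In particular, $I(\mu)$ is finite exactly when $H(\mu K|\mu)$ is. For parent independent mutation $\mu K=\nu_0$, and the error is zero by [7].

### 3.3 Brownian Mutation

Let $E$ be the $d$-dimensional flat torus of volume 1, and $A=\Delta$. The Fisher information is $\mathcal F(\mu)=4\int|\nabla\sqrt\rho|^2dx$ if $\mu=\rho\,dx$ with $\sqrt\rho\in H^1$, and $\mathcal F(\mu)=\infty$ otherwise.

**Theorem 3.4** *For all $\mu\in M_1(E)$,*

$$\frac2{d+12}\,\mathcal F(\mu)\le I(\mu)\le\frac{d+16}4\,\mathcal F(\mu).$$

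The proof is given in the Appendix.

## 4 LDP for the Equilibrium with Selection

Without reversibility there is no Gibbs formula relating the equilibria with and without selection. The answer depends on the infinite population equation

$$\frac d{dt}\langle\eta_t,f\rangle=\langle\eta_t,Af\rangle+Q(\eta_t;f,V\eta_t),\qquad f\in D(A).\tag{4.1}$$

In place of (H1) we assume

**(H2)** Equation (4.1) has finitely many rest points $\kappa_1,\dots,\kappa_n$. Each has support $E$, and every solution in $M_1(E)$ converges to one of them.

**Remark:** Suppose $C^{-1}\nu_0\le P_t(x,\cdot)\le C\nu_0$ for some $t,C$ and all $x$. This holds for irreducible finite chains and for Brownian motion on a torus. Then (H2) holds with $n=1$ for every haploid fitness $V(x,y)=s(x)+s(y)$, of any strength. Indeed, the solutions of (4.1) are the normalized flows of the control $s$, and Birkhoff's contraction theorem [2] applies.

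We first transfer the upper bound of Section 2 to the process with selection.

**Lemma 4.1** *If $F\subset U\subset\mathcal C_T$, with $F$ closed and $U$ open, then*

$$\limsup_{\gamma\to0}\gamma\log\sup_\nu\mathbb P^{\gamma,V}_\nu(F)\le-\inf\{S_V(\eta):\eta\in U\text{ is a controlled path}\}.$$

**Proof:** Minimize $S$ over the controls of each path, set it equal to $\infty$ on paths that have none, and let $\bar S$ be the envelope on $\mathcal C_T$. By (2.4) and (2.5), $\bar S$ is convex with compact level sets. It is therefore also lower semicontinuous in the weaker Hausdorff topology generated by the functionals $\Phi$. By the Fenchel-Moreau theorem,

$$\bar S(\eta)=\sup_{f,g}\{\Phi(\eta)-\Lambda_T(f,g)\}.$$

For $V=0$, Lemma 2.5 and Chebyshev's inequality give the upper bound with rate $\bar S$ on compact sets, uniformly in $\nu$. Exponential tightness extends it to closed sets.

Next let $V$ be a finite sum of products of functions in $D(A)$. By Girsanov's theorem and Itô's formula, $d\mathbb P^{\gamma,V}_\nu/d\mathbb P^{\gamma,0}_\nu=\exp(\Gamma(\mu)/\gamma+O(1))$ uniformly, where

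$$\Gamma(\eta)=\tfrac12\langle\eta_T,V\eta_T\rangle-\tfrac12\langle\eta_0,V\eta_0\rangle-\int_0^T\big[\langle\eta_t,AV\eta_t\rangle+\tfrac12Q(\eta_t;V\eta_t)\big]dt .$$

The functional $\Gamma$ is bounded and continuous, and $S_V=S-\Gamma$ on controlled paths. The upper half of Varadhan's lemma gives the bound $-\inf_F(\bar S-\Gamma)\le-\inf_US_V$.

For general $V$, choose a symmetric $V'$ of the preceding form with $\|V-V'\|\le\varepsilon$. Girsanov's theorem and Hölder's inequality give, for $q>1$,

$$\mathbb P^{\gamma,V}_\nu(F)\le e^{q\varepsilon^2T/2\gamma}\;\mathbb P^{\gamma,V'}_\nu(F)^{1-1/q}.$$

Also $|\sqrt{S_V}-\sqrt{S_{V'}}|\le\varepsilon\sqrt T$. Let $\varepsilon\to0$ and then $q\to\infty$. $\square$

Write $R_i=R_{\kappa_i}$ and $R_{ij}=R_i(\kappa_j)$. Each $R_{ij}$ is finite, by Lemma 2.2 applied to the constant path at $\kappa_j$.

**Theorem 4.2** *Assume (H2), and let $\Pi_{\gamma,V}$ be any equilibrium of (1.1). There is a unique $w\in[0,\infty)^n$ with $\min_iw_i=0$ such that*

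$$\min_{i\in B,\,j\notin B}(w_i+R_{ij})=\min_{i\in B,\,j\notin B}(w_j+R_{ji})\tag{4.2}$$

*for all nonempty proper subsets $B$ of $\{1,\dots,n\}$. The family $\{\Pi_{\gamma,V}\}$ satisfies an LDP on $M_1(E)$ with the good rate function*

$$I^V(\mu)=\min_i\{w_i+R_i(\mu)\}.$$

*Moreover, $\sqrt I-C\le\sqrt{I^V}\le\sqrt I+C$ for a finite constant $C$. In particular, selection does not change the set on which the rate is finite.*

The use of the balance equations (4.2) in place of the graphs of [15] follows Puhalskii [21]. Lemma 2.2 replaces his hypothesis of local controllability.

**Proof:** By compactness, every sequence $\gamma\to0$ has a subsequence along which $\Pi_{\gamma,V}$ satisfies an LDP with some rate function $W$ [8, Lemma 4.1.23]. Work along such a subsequence, and put $w_i=W(\kappa_i)$. It suffices to identify $W$. Lemma 2.3 and stationarity give

$$W\le w_i+R_i\quad\text{for every }i.\tag{4.3}$$

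Let $\mathbb P$ be the law of the two-sided stationary process, and write $\mathsf L(\cdot)=\limsup\gamma\log\mathbb P(\cdot)$. Take an integer $L\ge1$, and $\delta>0$ so small that the closed $\delta$-balls around the $\kappa_i$ are disjoint. For $k\in\mathbb Z$ let

$$\Omega_i(k)=\{\mathrm{dist}(\mu_t,\kappa_i)\le\delta\text{ for all }t\in[k,k+L]\}.$$

*Step 1. Given $L$, $\delta$ and $a<\infty$, there is $N$ such that*

$$\mathsf L\big(\text{no }\Omega_i(k)\text{ occurs with }1\le i\le n,\ 0\le k\le N\big)\le-a.\tag{4.4}$$

There are $T_0\in\mathbb N$ and $a_0>0$ such that every controlled path on $[0,T_0]$ of cost less than $a_0$ stays within $\delta/2$ of some $\kappa_i$ during some interval $[k,k+L]$. Otherwise, take counterexamples on $[0,j]$ with cost less than $1/j$. By (2.4), a subsequence converges locally uniformly to a solution of (4.1). That solution converges to a rest point, which is a contradiction.

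So a path on $[0,jT_0]$ with no such interval costs at least $ja_0$. These paths form an open set, which contains the closure of the event in (4.4) for $N=jT_0$. Now apply Lemma 4.1.

*Step 2. Fix $\mu$, $i$ and a real number $a<w_i+R_i(\mu)$. For all large $L$, and then all small $\delta$,*

$$\mathsf L\big(\Omega_i(0),\ \mathrm{dist}(\mu_t,\mu)\le\delta\big)\le-a\qquad\text{for every }t\ge L.\tag{4.5}$$

Call this closed event $F$. Its probability is at most

$$\Pi_{\gamma,V}\{\mathrm{dist}(\cdot,\kappa_i)\le\delta\}\ \sup_\nu\mathbb P^{\gamma,V}_\nu(F).$$

The first factor decays at a rate that tends to $w_i$ as $\delta\to0$. For the second, use Lemma 4.1 with the open set $U$ defined by the same conditions with "$<2\delta$". By Lemma 2.2, every controlled path in $U$ satisfies

$$\sqrt{S_V(\eta)+\pi^2/2L}\ \ge\inf_{\mathrm{dist}(\mu',\mu)<2\delta}\sqrt{R_i(\mu')}-\beta_\delta\sqrt{2L},$$

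where $\beta_\delta\to0$ as $\delta\to0$, by the continuity of $\sigma$. The right side does not depend on $t$, and it tends to $\sqrt{R_i(\mu)}$ as $\delta\to0$. This proves (4.5).

*Step 3. The form of $W$.* Let $a<\min_i(w_i+R_i(\mu))$. Choose $L$ and $\delta$ by Step 2, and then $N$ by Step 1. Split the event $\{\mathrm{dist}(\mu_{N+L},\mu)\le\delta\}$ according to which $\Omega_i(k)$ with $0\le k\le N$ occurs, if any. Stationarity, (4.4) and (4.5) give $W(\mu)\ge a$. With (4.3), this shows

$$W=\min_i(w_i+R_i).$$

Since $\min W=0$, we have $\min_iw_i=0$. By (4.3), all the $w_i$ are finite.

*Step 4. The balance equations.* For $t\in\mathbb Z$, let $\iota(t)$ be the index $i$ of the last event $\Omega_i(k)$ with $k\le t$ that occurs, and let $\iota(t)=1$ if none does. This sequence is stationary, so

$$\mathbb P(\iota(0)\in B,\ \iota(t)\notin B)=\mathbb P(\iota(0)\notin B,\ \iota(t)\in B).\tag{4.6}$$

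Let $a$ be less than the right side of (4.2). Choose $L$ and $\delta$ by Step 2 for all transitions from $\kappa_j$ with $j\notin B$ to $\kappa_i$ with $i\in B$. Then choose $N$ by Step 1. Let $t\ge1$. Outside the event in (4.4), shifted by $-N$, the event on the right of (4.6) implies $\Omega_j(k)\cap\Omega_i(k')$ for some $j\notin B$, $i\in B$ and $-N\le k\le0<k'\le t$. Since the balls are disjoint, $k'-k>L$. So the right side of (4.6) has $\mathsf L\le-a$ for every $t\ge1$.

Now fix $i\in B$, $j\notin B$ and $\varepsilon>0$. Consider a controlled path that waits at $\kappa_i$ for a time at least $L$, reaches a point very close to $\kappa_j$ at cost at most $R_{ij}+\varepsilon$, and then uses the control $V\kappa_j$ for a time $L$. Adjust the waiting time so that it arrives at an integer time $t$. By Lemma 2.1(b), the last piece stays within $\delta/2$ of $\kappa_j$ and costs at most $\varepsilon$, provided that it starts close enough to $\kappa_j$. Lemma 2.3 gives

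$$\liminf\gamma\log\mathbb P(\Omega_i(0)\cap\Omega_j(t))\ge-w_i-R_{ij}-3\varepsilon .$$

This event is contained in the one on the left of (4.6). Hence $w_i+R_{ij}\ge a$. This proves "$\ge$" in (4.2), and replacing $B$ by its complement gives equality.

*Step 5. Uniqueness.* Let $w$ and $w'$ solve (4.2), and let $B$ be the set where $w-w'$ attains its maximum $e$. Suppose $B$ is a proper subset. Passing from $w'$ to $w$ changes the left side of (4.2) by exactly $e$ and the right side by strictly less than $e$, which is impossible. So $w-w'$ is constant, and it is zero by the normalization. Thus $W=I^V$ for every subsequence, and the LDP follows.

*Step 6. Comparison with $I$.* On $[0,1]$ we have $|\sqrt{S_V}-\sqrt S|\le\|V\|$. Given a path from $\kappa_i$, let it first wait at $\kappa_i$ and keep only its last unit of time. This gives $\sqrt{R_i}\ge\sqrt{I_1}-\|V\|$. Lemma 2.2 with $L=T=1$ and $\beta\le4\|V\|$ gives $\sqrt{R_i}\le\sqrt{I_1}+C$. Now use (2.10), whose proof did not need (H1). $\square$

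**Remark:** Theorem 4.2 does not cover equations (4.1) with periodic orbits or with infinitely many rest points. We do not know whether the LDP holds for every continuous $V$.

# Appendix

*Proof of Theorem 3.4.* The integrations by parts below are of the kind used in [17]. For a smooth positive density $\rho=w^2$, put

$$a=\int(\Delta w)^2=\int|\nabla^2w|^2,\quad b=\int\frac{|\nabla w|^4}{w^2},\quad p=\int\frac{|\nabla w|^2\Delta w}w,\quad q=\int\frac{\nabla^2w(\nabla w,\nabla w)}w .$$

Let $N=\nabla^2w-\nabla w\otimes\nabla w/w$ and $D=\int|N|^2$. Integrating the divergence of $|\nabla w|^2\nabla w/w$ gives $p+2q=b$. Hence $D=a-2q+b=a+p$, and

$$\int N:\frac{|\nabla w|^2\,\mathrm{Id}+2\nabla w\otimes\nabla w}w=p+2q-3b=-2b .$$

The second matrix has squared norm $(d+8)|\nabla w|^4/w^2$. So the Cauchy-Schwarz inequality gives $b\le(d+8)D/4$. Consequently

$$a\le2D+2b\le\frac{d+12}2D,\qquad\int\frac{(\Delta\rho)^2}\rho=4(a+2p+b)\le4(2D+b)\le(d+16)D.\tag{A.1}$$

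If $\dot\rho=\Delta\rho+h\rho$, then $\dot w=\Delta w+|\nabla w|^2/w+hw/2$, and

$$\frac d{dt}\mathcal F=-8D-4\int hw\,\Delta w.\tag{A.2}$$

For the lower bound, take a path from $\nu_0=dx$ with a smooth centered control. Its density is smooth and positive. By (A.1) and (A.2),

$$\frac d{dt}\mathcal F(\eta_t)\le-8D+4\sqrt{\tfrac{d+12}2D\,\langle\eta_t,h_t^2\rangle}\le\frac{d+12}4\langle\eta_t,h_t^2\rangle .$$

So $\mathcal F(\eta_T)\le\frac{d+12}2S(\eta)$. By Lemma 2.1(a) and the lower semicontinuity of $\mathcal F$, this extends to all controls, and then to $I=R_{\nu_0}$.

For the upper bound, let $\rho_t$ be the density of $\mu P_t$, and let $\varepsilon>0$. The reversed heat flow $\eta_t=\rho_{T+\varepsilon-t}\,dx$, $0\le t\le T$, is a controlled path with the bounded control $-2\Delta\rho/\rho$. By (A.1), and (A.2) with $h=0$, its cost is

$$2\int_\varepsilon^{T+\varepsilon}\!\!\int\frac{(\Delta\rho_t)^2}{\rho_t}\,dx\,dt\le\frac{d+16}4\mathcal F(\mu P_\varepsilon)\le\frac{d+16}4\mathcal F(\mu).$$

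The last step uses the convexity and translation invariance of $\mathcal F$. By (2.10), $I(\mu P_\varepsilon)\le\frac{d+16}4\mathcal F(\mu)+\pi^2/2T$. Let $T\to\infty$ and then $\varepsilon\to0$. $\square$
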